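# Modular forms of weight 1/3 and the complex reflection group $G_{34}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagano proved that the meromorphic modular forms attached to $U\oplus E_7\oplus E_6$-polarized K3 surfaces form a polynomial ring with generators of weights $2,4,6,8,10,14$. He asked for a description of these generators by invariants of the Shephard–Todd group $G_{34}$ and explicit special functions. We give such a description. At level three, the ring of modular forms is freely generated by six forms of weight $1/3$, and the modular group acts on them as $G_{34}$. Nagano's ring is the ring of invariants. The six generators are the components of a single explicit infinite product, and they invert the period map.

## 1. Introduction

### 1.1. Setting and previous results

Let $M=2U\oplus A_2\oplus A_1$. This lattice has signature $(5,2)$ and is the negative of the lattice $\mathbf A$ of [N]. Write $Q(x)=(x,x)/2$, and let $M'$ be the dual lattice. Let $\mathcal A$ be a component of
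$$\{Z\in M\otimes\mathbb C:(Z,Z)=0,\ (Z,\bar Z)<0\}.$$
Put $\mathcal D=\mathcal A/\mathbb C^*$, and let $O$ be the group of isometries of $M$ preserving $\mathcal A$.

A *root* is a vector $v\in M$ with $Q(v)=1$. It is *special* if $v/2\in M'$, and *ordinary* otherwise. Nagano's arrangement $\mathcal H$ is the union of the hyperplanes $h^\perp$ with $h$ special. Write $\mathcal A^\circ$ and $\mathcal D^\circ$ for its complements.

For $\Gamma\subset O$ of finite index, let $M_k^!(\Gamma)$ be the space of $\Gamma$-invariant meromorphic functions on $\mathcal A$ that are homogeneous of degree $-k$ and holomorphic on $\mathcal A^\circ$. Nagano's main theorem [N, Theorem 5.1] is
$$M^!_*(O)=\mathbb C[u_2,u_4,u_6,u_8,u_{10},u_{14}].\tag{1}$$
Here the $u_k$ are the coefficients, as functions of the periods, of the K3 surface
$$S(u):\quad V^2=Y^3+X^3(X^2+u_4X+u_8)\,Y+X^4(u_2X^3+u_6X^2+u_{10}X+u_{14}).\tag{2}$$
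Nagano works with the stable subgroup $\widetilde O^+(M)$. We have $O=\{\pm1\}\times\widetilde O^+(M)$, and (1) is his statement in even weights.

Three times the weights in (1) are the degrees $6,12,18,24,30,42$ of $G_{34}$. Nagano expects a close relation with this group, and poses the problem "to describe our meromorphic modular forms via the invariants of the group No.34 and explicit special functions". The closest known results are the following.

* Wang and Williams [WW1] extended (1) to the stable groups of 147 lattices $2U\oplus L$. Generators of related rings are realized as Weierstrass coefficients in [CMW] and [MN]. These results concern integral weights and do not produce an action of $G_{34}$.
* In lower rank, $G_{31}$ and $G_{33}$ act on free algebras of holomorphic modular forms, by Runge [R] and Freitag–Salvati Manni [FS]. Nagano and Shiga [NS] express the inverse period map for $G_{33}$ in this way. The paper [WW2] has further examples whose modular varieties are $\mathbb P^3$ and $\mathbb P^4$.
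* Sekiguchi [S1, S2] used computer algebra to identify the parameters of a family of rational surfaces, related to (2) by a quadratic twist, with basic invariants of $G_{34}$ so that the discriminants match. This is an algebraic statement and does not construct modular forms.

### 1.2. New results

Put
$$N=M\cap 3M',\qquad W=M/N\cong\mathbb F_3^6,\qquad \Gamma(3)=\ker\bigl(O\to \mathrm{GL}(W)\bigr).$$
Forms of weight in $\frac13\mathbb Z$ are functions on an unramified triple cover $\widehat{\mathcal A}$ of $\mathcal A^\circ$. A central extension $\widehat O$ of $O$ by $\mu_3$ acts on this cover. The definitions are in §4.1.

**Theorem A.**

1. *The group $\Gamma(3)$ lifts isomorphically to a normal subgroup $\Lambda\subset\widehat O$ whose ring of modular forms, with weights in $\frac13\mathbb Z$ and poles on $\mathcal H$, is a polynomial ring $\mathbb C[x_0,\dots,x_5]$ on six forms of weight $1/3$. The group $\widehat O/\Lambda$ acts faithfully on their span as the reflection group $G_{34}$. The 126 linear forms defining its mirrors are cube roots of Borcherds products of weight one.*
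2. *We have $M^!_k(\Gamma(3))=\mathbb C[x]_{3k}$ and $M^!_*(O)=\mathbb C[x]^{G_{34}}$. The Looijenga compactification of $\mathcal D^\circ/\Gamma(3)$ is $\mathbb P^5$.*
3. *A homogeneous polynomial of degree $3k$ is a holomorphic modular form if and only if it has multiplicity at least $k$ at the 126 centres of the reflections in $\mathbb P^5$.*

The centre of a reflection is its $(-1)$-eigenline. The proof uses neither (1) nor K3 surfaces. So the freeness and the weights in Nagano's theorem follow from Theorem A by taking invariants.

Next we write down the generators. Put $\mathbf e(w)=e^{2\pi iw}$, $q=\mathbf e(\tau)$ and $\omega=\mathbf e(1/3)$. Define integers $b(D)$ by
$$\sum_{D\ge-1}b(D)q^{D/4}=\frac1{\eta(3\tau)^8}\sum_{k\in\mathbb Z}q^{3k^2/4}\Bigl(\frac{k^2}2+\sum_{m>0,\ 3\nmid m}\frac{q^m}{(1-q^m)^2}\Bigr),\tag{3}$$
and put $b(D)=0$ for $D<-1$. The series begins $q^{-1/4}+1+2q^{3/4}+3q+6q^{7/4}+7q^2+\cdots$.

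For $n\in\mathbb Z^5$ let $\ell(n)=\sum n_i$ and $D(n)=\ell(n)^2-2\sum n_i^2$. In the exponential coordinates $t_1,\dots,t_5$ at a cusp defined in §5, set
$$\psi=\prod_{n\in\mathbb Z^5,\ \ell(n)>0}\left(\frac{1-t^n}{(1-t^{3n})^{1/3}}\right)^{b(D(n))}.\tag{4}$$

**Theorem B.** *Sort the monomials $t^n$ in the expansion of $\psi$ by the class of $n$ in $\mathbb F_3^5/\langle(1,1,1,1,1)\rangle$. Exactly six of the 81 classes occur, namely those of $1,t_1,\dots,t_5$. The corresponding subseries*
$$x_0=1+\cdots,\qquad x_i=-t_i+\cdots\quad(1\le i\le5)$$
*are generators as in Theorem A. In these coordinates $G_{34}$ has its standard form: it is generated by the unitary reflections of order two in the hyperplanes*
$$x_i=\omega^kx_j\quad\text{and}\quad\sum_{i=0}^5\omega^{k_i}x_i=0,\qquad \sum k_i\equiv0 \pmod 3.$$

**Theorem C.** *For each $k$ in the table, there is a unique $G_{34}$-invariant $f_{3k}$ of degree $3k$ that has multiplicity at least $m_k$ at $(1,-1,0,0,0,0)$ and takes the value $u_k^0$ at $(1,1,1,1,0,0)$.*

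| $k$ | 2 | 4 | 6 | 8 | 10 | 14 |
|---|---|---|---|---|---|---|
| $m_k$ | 0 | 4 | 6 | 10 | 12 | 18 |
| $u_k^0$ | $14/3$ | $-70/3$ | $182/27$ | $-63$ | $238$ | $54$ |

*There is a single constant $\nu\ne0$ such that*
$$u_k=\nu^{k/2}f_{3k}(x_0,\dots,x_5)\quad\text{for all six }k.$$
*Moreover, $(x_0:\dots:x_5)$ maps $\mathcal D^\circ/\Gamma(3)$ isomorphically onto the complement in $\mathbb P^5$ of the $G_{34}$-orbit of the plane $x_3=x_4=x_5=0$.*

The constant $\nu$ only rescales the holomorphic 2-form and does not change the surface (2). Theorems B and C therefore answer Nagano's problem, with (4) as the special function.

Two ideas are borrowed. Borcherds products indexed by vectors of a finite quadratic space are used in [AF], [FS] and [WW2]. The Jacobian argument of §4.2 is that of [W] and [WW1], adapted to fractional weight and to a group not specified in advance.

## 2. Preliminaries

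### 2.1. The lattice

Let $e_1,e_2$ and $e_3,e_4$ be standard bases of the two copies of $U$. Let $\rho_1,\rho_2$ be simple roots of $A_2$, and let $h_0$ generate $A_1$. Write $\bar v$ for the class of $v\in M$ in $W$, and $\sigma_v$ for the reflection in $v$.

The form $Q$ induces $y_1y_2+y_3y_4+y_5^2+y_6^2$ on $W$, in the basis $\bar e_1,\dots,\bar e_4,\bar\rho_1,\bar h_0$. Over $\mathbb F_3$ this is equivalent to a sum of six squares. So $\mathrm O(W)=\mathrm O_6^-(3)$, and
$$\Phi=\{r\in W:Q(r)=1\}$$
consists of 126 pairs $\pm r$.

**Lemma 1.**

(a) *Every $r\in\Phi$ is the class of an ordinary root.*

(b) *The group $O$ is generated by $\Gamma(3)$ and the reflections in ordinary roots.*

(c) *These reflections generate a transitive permutation group on $\Phi/\pm1$. It has the simple group $\mathrm P\Omega_6^-(3)$, of order $3265920$, as a composition factor.*

*Proof.* (a) Suppose that $r$ has a nonzero coordinate in $2U$. By symmetry we may take a representative whose $e_2$-coordinate is $1$. Changing its $e_1$-coordinate by a multiple of 3 gives a root $v$ with $(v,e_1)=1$, which is therefore ordinary. The remaining classes are those of the ordinary roots $\pm\rho_1$ and $\pm(h_0+3e_1)$.

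(b) By Kneser's theorem, $\widetilde O^+(M)$ is generated by reflections in roots ([GHS]; [N, Proposition 1.1]). On $W$ these act as reflections $\sigma_r$ with $r\in\Phi$, and $-1$ is a product of six such reflections. Now use (a).

(c) The $\sigma_r$ generate a non-central normal subgroup of $\mathrm O_6^-(3)$. It therefore contains $\Omega_6^-(3)$, which is transitive on $\Phi$. ∎

Write $M=\langle e_1,e_2\rangle\oplus K$. The lattice $K^\#=K+\mathbb Z\frac{h_0}2$ has the basis
$$\lambda_1=\tfrac{h_0}2,\quad \lambda_2=e_3-\tfrac{h_0}2,\quad \lambda_3=-e_4-\tfrac{h_0}2,$$
$$\lambda_4=e_3-e_4+\rho_1-\tfrac{h_0}2,\quad \lambda_5=e_3-e_4-\rho_2-\tfrac{h_0}2 .$$
It satisfies $(\lambda_i,\lambda_j)=\delta_{ij}-\frac12$. Thus $\lambda=\sum n_i\lambda_i$ has $Q(\lambda)=-D(n)/4$, and $\lambda\in K$ exactly when $\ell(n)$ is even.

We will use one special point twice. The roots
$$v_i=\lambda_i-\lambda_{i+1}\ \ (i=1,2,3),\qquad v_4=e_1+e_2,\qquad v_5=e_2+2\lambda_5$$
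span a lattice $P\cong A_3\oplus A_2$. It is primitive in $M$, since it has no proper even overlattice. Choose $Z_0\in\mathcal A$ orthogonal to $P$. Then $M\cap Z_0^\perp=P$. Every root of $P$ has product $1$ with another root, so it is ordinary. Hence $Z_0\in\mathcal A^\circ$.

The classes $\bar v_i$ are linearly independent. Indeed, the first three span a nondegenerate subspace orthogonal to the last two, and the last two are independent, as pairing with $e_1,e_2$ shows. Since distinct roots of $P$ are distinct modulo $3P$, they have distinct classes in $W$.

### 2.2. Facts on modular forms

We use three standard facts about a subgroup $\Gamma\subset O$ of finite index.

* Its abelianization is finite (Kazhdan), so its characters have finite order.
* Holomorphic modular forms of negative weight vanish, and those of weight zero are constant (Koecher).
* Holomorphic modular forms of positive weight have no common zero and separate the $\Gamma$-orbits in $\mathcal A$ (Baily–Borel [BB]).

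The next lemma is a case of the Koecher principle of [WW1, §2].

**Lemma 2.** *A nonzero $f\in M_k^!(\Gamma)$ has order at least $-k$ along every hyperplane of $\mathcal H$. In particular $k\ge0$, and $f$ is constant if $k=0$.*

*Proof.* If $h,h'$ are special roots, then $(h-h')/2\in M$, because $M'/M\cong\mathbb Z/6$. Hence $(h,h')\equiv2\pmod 4$, and $h,h'$ cannot span a positive definite plane. So the hyperplanes of $\mathcal H$ are pairwise disjoint in $\mathcal D$.

If $f$ has order $m$ along $h^\perp$, then $f(Z)/(Z,h)^m$ therefore restricts to a nonzero holomorphic modular form of weight $k+m$ on $h^\perp$. This gives $m\ge-k$. For $k\le0$ it follows that $f$ is holomorphic, and Koecher's principle applies. ∎

The disjointness also gives Looijenga's condition. Thus $\operatorname{Proj}M_*^!(\Gamma)$ is the Looijenga compactification of $\mathcal D^\circ/\Gamma$ [L, Corollary 7.5].

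We use Borcherds' theorem [B, Theorem 13.3] in the following form. Let $L$ be an even lattice of signature $(5,2)$. Let $F_x=F_{-x}=\sum_m F_x[m]q^m$, for $x\in L'/L$, be holomorphic functions on the upper half-plane, meromorphic at infinity. Assume that the exponents of $F_x$ lie in $\mathbb Z-Q_L(x)$, that $F_x[m]\in\mathbb Z$ for $m\le0$, and that
$$F_x(-1/\tau)=\frac{\tau^{-3/2}\,\mathbf e(3/8)}{\sqrt{|L'/L|}}\sum_{y\in L'/L}\mathbf e\bigl((x,y)_L\bigr)F_y(\tau).\tag{5}$$
Then there is a meromorphic modular form of weight $F_0[0]/2$, with a character, for the stabilizer of $F$ in $\mathrm O^+(L)$. Its divisor is
$$\sum_{x\in L'/\pm1,\ Q_L(x)>0}F_x[-Q_L(x)]\;x^\perp .$$
Its product expansion is recalled in §5.

## 3. The Borcherds products

Call $w\in M'$ *short* if $Q(w)=1/3$. Then $w$ has order 3 in $M'/M$, so $3w\in N$. Hence the reflection $\sigma_w(x)=x-(x,w)\,3w$ lies in $\Gamma(3)$. No hyperplane $w^\perp$ is the hyperplane of a root, since $1/3$ is not a rational square.

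The following form is known ([N, Theorem 5.2], [WW1]). We give a direct construction.

**Proposition 3.** *There is a holomorphic modular form $s$ of weight 7 for $O$, with a character, whose divisor is $\sum_{w\text{ short}}w^\perp+2\mathcal H$, each hyperplane being counted once.*

*Proof.* The discriminant form of $E_6\oplus E_7$ is the negative of that of $M$. Let $f$ and $g$ be the vector-valued theta series of $E_6$ and $E_7$. Their components begin
$$f_0=1+72q,\quad f_{\pm1}=27q^{2/3},\qquad g_0=1+126q,\quad g_1=56q^{3/4}.$$
With $'=q\,d/dq$, their second Rankin–Cohen bracket is
$$[f,g]_2=6f\otimes g''-18f'\otimes g'+\tfrac{63}8f''\otimes g.$$
It has weight $21/2$. Its components at $(0,0)$, $(\pm1,0)$, $(0,1)$ begin with $1323q$, $\frac{189}2q^{2/3}$, $189q^{3/4}$, and the remaining ones are $O(q^{17/12})$.

So $\frac2{189}[f,g]_2/\eta^{24}$ satisfies (5) for $L=M$. Its terms of nonpositive exponent are $14$, $q^{-1/3}$, $2q^{-1/4}$ in these components. Apply Borcherds' theorem. ∎

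For $r\in\Phi$ and $y\in W$, put $\epsilon_r(y)=\omega^{(y,r)}+\omega^{-(y,r)}$. This equals $2$ if $y\perp r$, and $-1$ otherwise.

**Proposition 4.** *For each $r\in\Phi/\pm1$ there is a meromorphic modular form $\Psi_r$ of weight 1 for $\Gamma(3)$, with a character, such that*
$$\operatorname{div}\Psi_r=3\sum_{v\text{ ordinary},\ \bar v=\pm r}v^\perp+\sum_{h\text{ special}}\epsilon_r(\bar h)\,h^\perp,\tag{6}$$
*where roots are taken up to sign.*

*Proof.* Let $L$ be $N$ with the quadratic form $Q/3$. Then $L\cong 2U(3)\oplus A_2\oplus A_1(3)$ and $L'=M+\mathbb Z\frac{h_0}2$. We have $L'/L=W\oplus\mathbb Z/2$. The discriminant form is $Q/3$ on $W$, and takes the value $3/4$ on the generator $3h_0/2$ of $\mathbb Z/2$.

*Fourier transforms on $W$.* For a function $\phi$ on $W$ put $\mathcal F\phi(x)=\frac1{27}\sum_y\omega^{(x,y)}\phi(y)$. Let $\delta$ be the indicator function of $\{\pm r\}$. Write $\epsilon=\epsilon_r=\epsilon^0+\epsilon^1+\epsilon^2$, where $\epsilon^j$ is supported on $\{Q=j\}$. Then
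$$\mathcal F\delta=\epsilon/27,\qquad \mathcal F\epsilon=27\delta.$$
For $t=\pm1$ we have $\sum_y\omega^{tQ(y)}=(\pm i\sqrt3)^6=-27$. Completing the square gives
$$\mathcal F(\omega^{tQ}\epsilon)(x)=-\omega^{-tQ(x+r)}-\omega^{-tQ(x-r)}=-\omega^{-t(Q(x)+1)}\epsilon(x).$$
Since $\epsilon^j=\frac13\sum_{t\in\mathbb F_3}\omega^{t(Q-j)}\epsilon$, it follows that
$$\mathcal F\epsilon^j=9\delta+\tfrac13\epsilon-\epsilon^{2-j}.$$
Put
$$\alpha=27\delta+\epsilon^1,\quad\beta=4\epsilon^0,\quad\gamma=4\epsilon^2,\quad\chi=9\delta-\epsilon^1.$$
Then $\mathcal F\chi=-\chi$, and
$$3\mathcal F\alpha=\alpha+\beta+\gamma,\quad 3\mathcal F\beta=4\alpha+\beta-2\gamma,\quad 3\mathcal F\gamma=4\alpha-2\beta+\gamma.\tag{7}$$

*The input form.* Let $a=1+6q+\cdots$ and $c=3q^{1/3}+\cdots$ be the theta series of $A_2$ and of a nontrivial coset in its dual. They satisfy
$$a(-1/\tau)=\frac{\tau}{i\sqrt3}(a+2c),\qquad c(-1/\tau)=\frac{\tau}{i\sqrt3}(a-c).$$
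By (7), $\phi=\alpha a^2+\beta ac+\gamma c^2$ satisfies $\phi(-1/\tau)=-\tau^2\mathcal F\phi(\tau)$.

Let $\theta=(\theta_0,\theta_1)$, where $\theta_i=\sum_{k\equiv i\,(2)}q^{k^2/4}$. Let $\theta^*=E_2\theta-24\theta'$, a multiple of its Serre derivative. Both transform under $\tau\mapsto-1/\tau$ by the matrix $\mathbf e(-1/8)2^{-1/2}\bigl((-1)^{ij}\bigr)$, in weights $1/2$ and $5/2$. Since $-\mathbf e(-1/8)=\mathbf e(3/8)$, the function
$$F=\frac{\phi\otimes\theta+\chi\otimes\theta^*}{12\,\eta^8}$$
satisfies (5). Expanded, it reads
$$F=\delta\otimes\frac{9a^2\theta+3\theta^*}{4\eta^8}+\epsilon^1\otimes\frac{a^2\theta-\theta^*}{12\eta^8}+\epsilon^0\otimes\frac{ac\,\theta}{3\eta^8}+\epsilon^2\otimes\frac{c^2\theta}{3\eta^8}.\tag{8}$$
The exponents of the component $(y,i)$ lie in $\mathbb Z-Q(y)/3+i/4$, as required.

*Weight and divisor.* The leading terms of $\theta$ and $\theta^*$ are $(1,2q^{1/4})$ and $(1,-10q^{1/4})$. So the part of $F$ with nonpositive exponents is
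$$\delta\otimes(3q^{-1/3},-3q^{-1/12})+\epsilon^1\otimes(0,q^{-1/12})+\epsilon^0\otimes(1,0).$$
The weight is $\epsilon(0)/2=1$.

The vectors of $L'$ with $Q/3=1/3$ are the roots of $M$. Those with $Q/3=1/12$ are the vectors $h/2$ with $h$ special, and the $W$-component of $h/2$ is $-\bar h$. Hence the order along the hyperplane of an ordinary root $v$ is $3\delta(\bar v)$. Along $h^\perp$ it is $3\delta(\bar h)-3\delta(\bar h)+\epsilon(\bar h)=\epsilon(\bar h)$. ∎

For $g\in O$, the forms $\Psi_r\circ g^{-1}$ and $\Psi_{gr}$ have the same weight and divisor. They are therefore proportional.

## 4. Proof of Theorem A

### 4.1. Forms of fractional weight

Fix $r_0=\bar e_1+\bar e_2$. By (6), the divisor of $\Psi_{r_0}$ on $\mathcal A^\circ$ is divisible by 3. Let $\widehat{\mathcal A}\to\mathcal A^\circ$ be the unramified triple cover formed by the germs of its holomorphic cube roots. It is connected, because $\Psi_{r_0}$ has weight one. It carries a tautological holomorphic function $\psi_{r_0}$ with $\psi_{r_0}^3=\Psi_{r_0}$.

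The action $Z\mapsto t^{-3}Z$ of $\mathbb C^*$ lifts to an action $\xi\mapsto t\cdot\xi$ on $\widehat{\mathcal A}$, with $\psi_{r_0}(t\cdot\xi)=t\,\psi_{r_0}(\xi)$. The subgroup $\mu_3$ acts by the deck transformations.

A *form of degree $d$*, or of *weight $d/3$*, is a holomorphic function on $\widehat{\mathcal A}$ which equals $\psi_{r_0}^d$ times a meromorphic function on $\mathcal D$. For $d=3k$, these are exactly the meromorphic functions on $\mathcal A$ that are homogeneous of degree $-k$ and holomorphic on $\mathcal A^\circ$.

Since $2\equiv-1\pmod 3$, the divisor of $\Psi_r/\Psi_{r_0}$ is divisible by 3 on all of $\mathcal D$. As $\mathcal D$ is simply connected, this quotient is the cube of a meromorphic function. So every $\Psi_r$ has a cube root $\psi_r$ which is a form of degree 1. Its zeros are simple, and lie over the hyperplanes of the ordinary roots of class $\pm r$.

In particular the cover does not depend on $r_0$, so every element of $O$ lifts to it. The lifts form a group $\widehat O$. They commute with the connected group $\mathbb C^*$, so $\widehat O$ is a central extension of $O$ by $\mu_3$. It permutes the 126 distinct lines $\mathbb C\psi_r$ as $O$ permutes $\Phi/\pm1$. A *modular form* for a subgroup of $\widehat O$ is a form invariant under that subgroup.

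Each reflection $\sigma\in O$ has a unique lift $\hat\sigma$ of order two. On the fibre over a fixed point of $\sigma$, this lift acts as an element of $\mu_3$, hence trivially.

Let $\mathcal R_d$ be the space of forms of degree $d$ which are fixed by $\hat\sigma_w$ for every short $w$, and also by some subgroup of finite index in $\widehat O$. Put $\mathcal R=\bigoplus_d\mathcal R_d$. Lemma 2, applied to cubes, gives
$$\mathcal R_d=0\quad(d<0),\qquad\mathcal R_0=\mathbb C.\tag{9}$$

Each $\psi_r$ lies in $\mathcal R_1$. Indeed, the preimage $\widehat\Gamma(3)$ of $\Gamma(3)$ acts on $\psi_r$ by a character of finite order. This character is trivial on $\hat\sigma_w$, because $\hat\sigma_w$ fixes points where $\psi_r\ne0$.

### 4.2. The ring $\mathcal R$ is polynomial

Let $\Omega$ be the nowhere vanishing 6-form $dZ_1\wedge\dots\wedge dZ_7/dQ$ on $\mathcal A$. It is homogeneous of degree 5 in $Z$, and $g^*\Omega=\det(g)\,\Omega$ for $g\in O$. For $f_i\in\mathcal R_{d_i}$ define $J$ by
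$$df_1\wedge\dots\wedge df_6=J(f_1,\dots,f_6)\,\Omega .$$
Then $J$ is a form of degree $\sum d_i+15$. It changes sign under every $\hat\sigma_w$, so it vanishes over every $w^\perp$.

On $\mathcal A^\circ$ the form $s$ has simple zeros on these hyperplanes and no other zeros. In particular it also changes sign under $\sigma_w$. Since $s$ has degree 21,
$$J(f_1,\dots,f_6)/s\in\mathcal R_{d_1+\dots+d_6-6}.\tag{10}$$

Put $\varphi_i=\psi_{\bar v_i}$ for $1\le i\le5$. Put $\varphi_6=\psi_r$, where $r$ is not the class of a root of $P$. Let $\xi_0\in\widehat{\mathcal A}$ lie over $Z_0$. By §2.1 and (6), $\varphi_6(\xi_0)\ne0$, and $\varphi_i/\varphi_6$ is a reduced local equation of $v_i^\perp$ at $[Z_0]$ for $i\le5$. These five hyperplanes meet transversally in $\mathcal D$. Hence $\varphi_1,\dots,\varphi_6$ are local coordinates at $\xi_0$, and they are algebraically independent. By (9) and (10),
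$$J(\varphi_1,\dots,\varphi_6)=C\,s\quad\text{with }C\in\mathbb C^*,\qquad\text{and}\quad s(Z_0)\ne0.\tag{11}$$

Now let $f\in\mathcal R_m$ with $m>0$, and write $df=\sum g_i\,d\varphi_i$. By Cramer's rule, (10) and (11), each $g_i$ lies in $\mathcal R_{m-1}$. Contracting with the vector field of the $\mathbb C^*$-action gives $mf=\sum g_i\varphi_i$. By induction on $m$,
$$\mathcal R=\mathbb C[\varphi_1,\dots,\varphi_6].\tag{12}$$

### 4.3. The group

The six-dimensional space $\mathcal R_1$ is spanned by the $\psi_r$. So $\widehat O$ acts on it, through a finite group $G$. Fix a $G$-invariant positive definite Hermitian form on $\mathcal R_1$.

Let $v$ be an ordinary root. Choose $\xi\in\widehat{\mathcal A}$ over a general point of $v^\perp$, so that $s(\xi)\ne0$. By (11), the map $f\mapsto df_\xi$ is an isomorphism from $\mathcal R_1$ to the cotangent space at $\xi$. It commutes with $\hat\sigma_v$. Hence $\hat\sigma_v$ acts on $\mathcal R_1$ as the unitary reflection of order two with root $\psi_{\bar v}$.

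If $r'\perp\bar v$, this reflection preserves the line $\mathbb C\psi_{r'}\neq\mathbb C\psi_{\bar v}$. With Lemma 1(a), this shows that
$$r\perp r'\ \Longrightarrow\ \psi_r\perp\psi_{r'}.\tag{13}$$

Let $G_0\subset G$ be generated by these reflections. By Lemma 1(c), it has $\mathrm P\Omega_6^-(3)$ as a composition factor. We apply the Shephard–Todd classification [ST] to the irreducible factors of $G_0$. The groups in the infinite series have only cyclic and alternating composition factors. The exceptional groups of rank at most six other than $G_{34}$ have order at most $155520$. Hence $G_0=G_{34}$. In particular $G_0$ is irreducible, contains the scalars $\mu_3$, and has exactly 126 reflections.

Let $\Lambda$ be the kernel of the action of $\widehat\Gamma(3)$ on $\mathcal R_1$, and let $\Gamma'\subset\Gamma(3)$ be its image. The group $\Gamma'$ has finite index and contains every $\sigma_w$. So its holomorphic modular forms belong to $\mathcal R$.

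*Claim.* If a lift $\hat g$ of $g\in O$ satisfies $f\circ\hat g=tf$ for all $f\in\mathcal R_1$, then $g=t^{-3}g'$ for some $g'\in\Gamma'$.

By (12), every holomorphic modular form for $\Gamma'$ takes the same value at $gZ$ and $t^{-3}Z$. So these points are $\Gamma'$-equivalent for every $Z\in\mathcal A^\circ$. Since $\Gamma'$ is countable, some $g'\in\Gamma'$ satisfies $gZ=t^{-3}g'Z$ on an open subset of $\mathcal A$. Such a subset spans $M\otimes\mathbb C$, which proves the claim.

An element of $\widehat\Gamma(3)$ is unitary and preserves every line $\mathbb C\psi_r$. It therefore commutes with $G_0$, so it acts as a scalar $t$. By the claim, the scalar $t^{-3}$ lies in $\Gamma(3)$. As $-1\notin\Gamma(3)$, we get $t\in\mu_3$. Thus
$$\widehat\Gamma(3)=\mu_3\times\Lambda,\qquad \Lambda\cong\Gamma'=\Gamma(3).$$
Lemma 1(b) now gives $G=\mu_3G_0=G_{34}$. The claim with $t=1$ shows that $\Lambda$ is the whole kernel of $\widehat O\to G$.

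Every element of $\mathcal R$ is $\Lambda$-invariant by (12). Conversely, every $\Lambda$-invariant form lies in $\mathcal R$, because $\Lambda$ has finite index and contains the $\hat\sigma_w$. This proves part 1 of Theorem A. Part 2 follows by taking invariants under $\mu_3$ and under $G$.

### 4.4. Orders along $\mathcal H$

**Proposition 5.** *Let $h$ be a special root and $r=\bar h$. Let $p_r\in\mathbb P^5$ be the centre of the reflection with mirror $\psi_r=0$. Then every nonzero $f\in\mathcal R_{3k}$ satisfies*
$$\operatorname{ord}_{h^\perp}f=\operatorname{mult}_{p_r}f-k.$$

*Proof.* Extend $r$ to an orthogonal basis $r,r_1,\dots,r_5\in\Phi$ of $W$. By (13), the corresponding forms $\psi$ are an orthogonal basis of $\mathcal R_1$. So the $y_i=\psi_{r_i}/\psi_r$ are affine coordinates centred at $p_r$. By (6), each $y_i$ has order $(2+1)/3=1$ along $h^\perp$.

We have
$$d\psi_r\wedge d\psi_{r_1}\wedge\dots\wedge d\psi_{r_5}=\Psi_r^2\,\frac{d\psi_r}{\psi_r}\wedge dy_1\wedge\dots\wedge dy_5 .$$
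Contract with the vector field of the $\mathbb C^*$-action and use (11). This shows that the 5-form $dy_1\wedge\dots\wedge dy_5$ on $\mathcal D$ has the same order along $h^\perp$ as $s/\Psi_r^2$, namely $4$. On the other hand,
$$dy_1\wedge\dots\wedge dy_5=y_1^4\,dy_1\wedge d(y_2/y_1)\wedge\dots\wedge d(y_5/y_1).$$
So $y_1,y_2/y_1,\dots,y_5/y_1$ are local coordinates on $\mathcal D$ at a general point of $h^\perp$. The order of a polynomial in $y$ along $h^\perp$ is therefore its multiplicity at $y=0$. Finally $f=\Psi_r^k\,f(1,y)$, and $\Psi_r$ has order $-1$. ∎

By Lemma 1(c), every $r\in\Phi$ is the class of a special root. So Proposition 5 proves part 3, and Theorem A is proved. ∎

## 5. Proof of Theorem B

### 5.1. The product expansion

For $z\in K\otimes\mathbb C$ put
$$Z(z)=z+e_2-Q(z)e_1,\qquad t_i=\mathbf e\bigl((\lambda_i,z)/3\bigr).$$
Fix a small $\varrho>0$ and let $\mathcal T=\{z:\varrho<|t_i|<2\varrho\text{ for all }i\}$. This is a convex tube. On it, $\operatorname{Im}z$ is within bounded distance of a large positive multiple of $-\sum\lambda_i$, a vector of negative norm. We take $\mathcal A$ to be the component containing $Z(\mathcal T)$.

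If $\ell(n)>0$ and $D(n)\ge-1$, then $\sum|n_i|\le\sqrt5\,\ell(n)$. Hence $|t^n|\le(5\varrho)^{\ell(n)}$ on $\mathcal T$. Also $b(D(n))\le e^{O(\ell(n))}$, by the usual bound for coefficients of weakly holomorphic forms. So the product (4) and its expansion converge absolutely on $\mathcal T$.

Let $L$ and $F$ be as in Proposition 4, with $r=r_0$. Apply [B, Theorem 13.3(5)] to the primitive isotropic vector $3e_1\in L$. Up to a constant factor,
$$\Psi_{r_0}(Z(z))=\mathbf e\bigl((\rho,z)_L\bigr)\prod_{\ell(n)>0}\ \prod_{j\in\mathbb Z/3}\bigl(1-\omega^jt^n\bigr)^{F_{\lambda+je_1}[D(n)/12]},\qquad\lambda=\sum n_i\lambda_i .$$
The Weyl vector $\rho$ depends linearly on the form with components $\sum_jF_{\lambda+je_1}$, $\lambda\in K^\#$.

The $W$-component of $\lambda+je_1$ is orthogonal to $\bar e_1$, so $\delta$ vanishes on it. The function $\epsilon$ takes the values $2,-1,-1$ on it for $j=0,1,2$. By (8), $\sum_jF_{\lambda+je_1}=0$, and hence $\rho=0$.

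The six scalar components of the last three terms of (8) have distinct exponents modulo $\mathbb Z$. Their sum is
$$H=\frac{(a+2c)^2\sum_kq^{k^2/4}-\sum_k(E_2-6k^2)q^{k^2/4}}{12\,\eta^8}.$$
We have $(a+2c)(3\tau)=a(\tau)$ and $2a(\tau)^2=3E_2(3\tau)-E_2(\tau)$. Substituting shows that $H(3\tau)$ is the series (3). So the exponents for $j=0,1,2$ are $2b(D(n))$, $-b(D(n))$, $-b(D(n))$.

It follows that $\Psi_{r_0}(Z(z))$ is a constant multiple of $\psi(z)^3$. In particular $Z(\mathcal T)\subset\mathcal A^\circ$. We lift $\mathcal T$ to $\widehat{\mathcal A}$ and normalize $\psi_{r_0}$ to equal $\psi$ there. Elements of $\mathcal R_1$ are determined by their restrictions to $\mathcal T$.

### 5.2. The six components

For $\kappa\in K$, the translation $z\mapsto z+\kappa$ is induced by an Eichler transformation in $O$. Its inverse sends $e_1+e_2$ to the root
$$v_\kappa=(1-Q(\kappa))e_1+e_2-\kappa .$$
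So $\psi(z+\kappa)$ lies in $\mathcal R_1$ and is proportional to $\psi_{\bar v_\kappa}$.

For $\kappa=\sum k_i\lambda_i$ with $\sum k_i=0$, the translation acts by $t_i\mapsto\omega^{k_i}t_i$. These substitutions form a group whose character group is $\mathbb F_3^5/\langle(1,1,1,1,1)\rangle$. The 81 subseries of $\psi$ are its isotypic components. They therefore lie in $\mathcal R_1$, and the nonzero ones are mutually orthogonal.

The only $n$ with $\ell(n)=1$ and $D(n)\ge-1$ are the five unit vectors. So $\psi=1-t_1-\dots-t_5+\cdots$, and the six subseries $x_0,\dots,x_5$ are nonzero. Since $\dim\mathcal R_1=6$, they form a basis, and the other 75 subseries vanish.

The reflection in the ordinary root $\lambda_i-\lambda_j$ exchanges $t_i$ and $t_j$. Since (4) is symmetric, its lift of order two exchanges $x_i$ and $x_j$ and fixes the other generators. Hence $x_1,\dots,x_5$ have the same norm, say 1, and the form $\psi_r$ attached to this root is proportional to $x_i-x_j$.

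Take $k=(1,1,-1,-1,0)$. Then $(v_\kappa,e_1+e_2)=2-Q(\kappa)=0$. By (13),
$$0=\langle\psi(z+\kappa),\psi(z)\rangle=\|x_0\|^2+2\omega+2\omega^2+1=\|x_0\|^2-1 .$$
So $x_0,\dots,x_5$ is an orthonormal basis.

Thus $G$ contains the unitary reflections in the 81 hyperplanes $\sum\omega^{k_i}x_i=0$, $\sum k_i\equiv0$. The subgroup they generate is normalized by the monomial group $G(3,3,6)$, which permutes these hyperplanes. The reflection with root $\sum x_i$ sends
$$x_0+\omega x_1+\omega^2x_2+x_3+x_4+x_5\ \longmapsto\ (\omega-1)(x_1-\omega^2x_2).$$
So this subgroup also contains the reflections in all 45 hyperplanes $x_i=\omega^kx_j$. We have found all 126 reflections of $G$, and Theorem B is proved. ∎

### 5.3. The image of $Z_0$

By §5.2, the mirrors attached to $v_1,\dots,v_5$ give the equations
$$x_1=x_2=x_3=x_4,\qquad\sum x_i=0,\qquad x_0+\omega(x_1+\dots+x_4)+\omega^2x_5=0 .$$
For the last one, note that $v_5=v_\kappa$ with $\kappa=-2\lambda_5$. Hence $[Z_0]$ maps to $(4\omega^2:1:1:1:1:4\omega)$.

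A diagonal element of $G$ takes this point to $(4:1:1:1:1:4)$. The reflection in $\sum x_i=0$ takes that to $(0:1:1:1:1:0)$. Therefore
$$[x(\xi_0)]\in G\cdot(1:1:1:1:0:0).\tag{14}$$

## 6. Proof of Theorem C

We now use (1) and the following results of [N, §§2, 3, 5].

* Equation (2) defines a K3 surface exactly when $(u_8,u_{10},u_{14})\ne0$. This is the condition that the equation be minimal at $X=0$; the indices are misprinted in [N]. The surface is polarized by $U\oplus E_7(-1)\oplus E_6(-1)$, with orthogonal complement $M(-1)$. The periods of $dX\wedge dY/V$ identify this set of parameters with $\mathcal A^\circ/O$.
* In the family
$$V^2=Y^3+(a_0X^5+a_4X^4+a_8X^3)Y+X^7+a_6X^6+a_{10}X^5+a_{14}X^4,\tag{15}$$
a general member with $a_0=0$ is a K3 surface whose period is a general point of $\mathcal H$.

**Step 1: the $u_k$ up to scalars.** For $a_0\ne0$, the substitution $(X,Y,V)\mapsto(X/a_0,Y/a_0^2,V/a_0^3)$ preserves the 2-form. It turns (15) into (2) with
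$$u=(1/a_0,\ a_4,\ a_6,\ a_0a_8,\ a_0a_{10},\ a_0^2a_{14}).$$
Let $a_0\to0$ with the other parameters general and fixed. The surfaces have only rational double points, so the periods converge, by simultaneous resolution. Hence $u_2$ has a pole along $\mathcal H$, while
$$u_4,\quad u_6,\quad u_2u_8,\quad u_2u_{10},\quad u_2^2u_{14}\tag{16}$$
are regular there. Their restrictions are the algebraically independent functions $a_4,a_6,a_8,a_{10},a_{14}$.

The order of $u_2$ along $h^\perp$ is even, since $\sigma_h\in O$. By Lemma 2 it is $-2$. So $u_2,u_4,u_6,u_8,u_{10},u_{14}$ have orders
$$-2,\ 0,\ 0,\ 2,\ 2,\ 4 .$$

Every monomial in the $u_k$ is uniquely an integral power of $u_2$ times a monomial in the functions (16). So the order of a polynomial in the $u_k$ is the least order of its monomials. By inspection, each $u_k$ has strictly larger order than every other monomial of weight $k$. Hence $u_k$ spans the space of forms in $M^!_k(O)$ whose order is at least that of $u_k$.

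By Theorem A and Proposition 5, this is the space of invariants of degree $3k$ with multiplicity at least $m_k=k+\operatorname{ord}u_k$ at the centres. The centres form the orbit of $(1:-1:0:0:0:0)$. So the multiplicity condition of Theorem C defines a line, spanned by $u_k$.

By (11), $s^2$ is $O$-invariant, since all determinants in $G$ and in $O$ are $\pm1$. It has weight 14 and order 4 along $\mathcal H$, so it is a multiple of $u_{14}$. In particular $u_{14}(Z_0)\ne0$.

**Step 2: the surface at $Z_0$.** Let $u=u(Z_0)$ and put
$$A=X^2+u_4X+u_8,\qquad B=u_2X^3+u_6X^2+u_{10}X+u_{14}.$$
The discriminant of (2) is $X^8\Delta$, where $\Delta=4XA^3+27B^2$ has degree 7. Since $u_{14}\ne0$, the fibres at $0$ and $\infty$ have types $IV^*$ and $III^*$.

The root system of the other fibres is that of $M\cap Z_0^\perp=A_3\oplus A_2$, and their Euler numbers add up to 7. So they are exactly one $I_4$ and one $I_3$. Thus $\Delta$ has two roots, of multiplicities 4 and 3, and it is coprime to $XA$.

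Consider the map $j=4XA^3/\Delta$, of degree 7. We have $1-j=27B^2/\Delta$. The fibres over $0,1,\infty$ have at most $3,4,2$ points. By Riemann–Hurwitz they have at least 9 points in total. So equality holds, and $j$ is a Belyi map with ramification
$$(3,3,1),\qquad(2,2,2,1),\qquad(4,3).$$
The unramified points over $0$ and $1$ are $X=0$ and $X=\infty$.

There is only one such map up to isomorphism. To see this, erase the bivalent vertices of its dessin. What remains is a connected graph on the sphere with two trivalent vertices, one leaf of each colour, and one cycle. If the cycle is a loop, the faces have degrees $(6,1)$. If it is a double edge, the faces have degrees $(5,2)$ when the leaves lie on the same side, and $(4,3)$ when they lie on opposite sides. The last configuration is unique up to orientation-preserving homeomorphism.

So $j$ is determined up to a scaling of $X$. It determines $A$ and $\pm B$. Hence $u(Z_0)$ is determined up to $u_k\mapsto\nu^{k/2}u_k$ with $\nu\in\mathbb C^*$. The identity
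$$X(3X^2-70X-189)^3+(63X^3+91X^2+3213X+729)^2=27(X-1)^4(X+27)^3$$
supplies the solution
$$A=X^2-\tfrac{70}3X-63,\qquad B=\tfrac{14}3X^3+\tfrac{182}{27}X^2+238X+54 .$$
Its coefficients are the numbers $u_k^0$.

By (14), the invariant polynomial $u_k$ therefore takes the value $\nu^{k/2}u_k^0$ at $(1,1,1,1,0,0)$, with $\nu\neq0$ independent of $k$. All $u_k^0$ are nonzero. With Step 1, this proves the existence and uniqueness of $f_{3k}$ and the formula $u_k=\nu^{k/2}f_{3k}(x)$.

**Step 3: the image in $\mathbb P^5$.** The ring $\mathbb C[x]$ contains all holomorphic modular forms for $\Gamma(3)$. So $x$ is nowhere zero, and $x(\xi)=x(\xi')$ implies $\xi'\in\mu_3\Lambda\xi$. Since $\mu_3$ acts on $x$ by scalars, in fact $\xi'\in\Lambda\xi$. Thus
$$x:\widehat{\mathcal A}/\Lambda\to\mathbb C^6\setminus\{0\}$$
is injective. Both spaces are normal of dimension six, so $x$ is an open embedding.

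Its image is $G$-stable. So the complement of the image in $\mathbb C^6$ is the preimage of $\{u_8=u_{10}=u_{14}=0\}\cong\mathbb C^3$ under the quotient map by $G$. It is therefore the $G$-orbit of one irreducible three-dimensional variety. It suffices to show that it contains $\Pi=\{x_3=x_4=x_5=0\}$.

Suppose that $x(\xi)\in\Pi$, with $\xi$ lying over $Z$. The subgroup $G(3,3,3)\subset G$ acting on the last three coordinates has order 54 and fixes $x(\xi)$. By injectivity, its elements are induced by elements of $\widehat O$ fixing $\xi$. Hence 27 divides the order of the stabilizer of $Z$ in $O$.

This stabilizer is a finite group acting faithfully on $M\cap Z^\perp$, a lattice of rank at most 5. By Minkowski's bound, the order of a finite subgroup of $\mathrm{GL}_5(\mathbb Z)$ is not divisible by 27. This is a contradiction.

So $\Pi$ lies in the complement of the image. Dividing by $\mathbb C^*$ completes the proof of Theorem C. ∎
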